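\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\CC{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fri{\mathfrak i}
\newcommand\fs{\mathfrak s}
\newcommand\cH{\mathcal H}
\newcommand\cT{\mathcal T}
\newcommand\cM{\mathcal M}
\newcommand\cC{\mathcal C}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\newcommand\proof{\noindent{\sl Proof. }}
\newcommand\qed{\hspace*{\fill}$\Box$\vspace{2ex}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{de}[theo]{Definition}
\newtheorem{re}[theo]{Remark}
\newtheorem{co}[theo]{Corollary}
\newtheorem{lm}[theo]{Lemma}
\begin{document}
\title{On the classification of indefinite hyper-K\"ahler symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

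\begin{abstract}
\noindent
Kath and Olbrich classified the indecomposable hyper-K\"ahler symmetric spaces of index $4$. We classify those of index at most $24$ by a normal form consisting of a tensor of Young type $(3,3)$ and a quartic. The bound $24$ is sharp, and one further tensor describes the additional spaces of index $28$. For arbitrary index we show that the spaces with at most $4r$ independent parallel vector fields correspond bijectively to the orbits of a finite-dimensional linear representation.
\end{abstract}

\section{Introduction}

A hyper-K\"ahler symmetric space is a pseudo-Riemannian symmetric space with two anticommuting parallel orthogonal complex structures. All spaces in this paper are simply connected. The metric has signature $(4k,4l)$, where the index $4k$ counts the negative directions, and it is flat if it is definite. Alekseevsky and Cort\'es \cite{AC} showed that these spaces correspond to the quartics on a complex symplectic vector space which satisfy a reality condition and a system of quadratic equations. The quartics depending only on a Lagrangian quotient solve these equations and give spaces with abelian holonomy.

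Kath and Olbrich \cite{KO1} found the first solutions with non-abelian holonomy. They proved that the transvection group is always nilpotent, and they gave a classification scheme in terms of non-linear cohomology sets of nilpotent Lie algebras. From it they deduced the classification in index $4$: besides $\HH$ there are a one-parameter family of signature $(4,4)$ and one space of signature $(4,12)$. Their survey \cite{KO2} contains further examples. We do not know of a published classification in any larger index.

In this paper we extend the classification to all indices up to $28$. Let $U=\CC^{2r}=\HH^r$. In Section~\ref{SCon} we associate a space to each real tensor $h$ of Young type $(3,3)$ on $U$ together with a real quartic $Q$, where $Q$ matters only modulo a subspace determined by $h$. These data are not subject to any equation. Theorem~\ref{main} says that the $\GL(r,\HH)$-orbits of such pairs classify all non-flat indecomposable spaces of index at most $24$. In index $28$ there is one additional family, which involves a tensor of type $(4,2,2)$ on $\CC^4$. As in \cite{AC}, the answer is given in terms of orbits. Already in index $8$ these depend on at least $34$ parameters.

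The main step is carried out in Section~\ref{SEx}. By a degeneration argument we show that a space of nilindex greater than $5$ has index at least $28$, and that a space of nilindex greater than $7$ has index at least $32$. Examples of signature $(28,28)$ and $(32,48)$ show that both bounds are attained. For the relation to a result announced in \cite{KO2} see Remark~\ref{survey}.

The argument rests on a classification scheme which is valid in every index. For each $r$ we define a finite-dimensional real vector space with a linear action of an extension of $\GL(r,\HH)$ by a unipotent group. Its orbits are in bijection with the hyper-K\"ahler symmetric spaces having at most $4r$ linearly independent parallel vector fields, see Theorem~\ref{general}. No cocycle or admissibility condition remains. The idea of using invariant forms on a free algebra is that of Benito, de-la-Concepci\'on and Laliena \cite{BCL} for nilpotent metric Lie algebras. There one has to fix the nilindex. Here this is unnecessary, because the free algebra itself turns out to be finite-dimensional. We deduce this from the theorem of Zel'manov and Kostrikin on sandwich algebras \cite{ZK}. We determine the first four homogeneous components of the representation. The higher ones are defined by linear equations, but we have no closed formula for them.

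\section{Hyper-K\"ahler symmetric triples and ternary algebras}\label{SHyp}

A {\it quaternionic vector space} is a complex vector space with an antilinear map $J$ such that $J^2=-1$. If it is finite-dimensional, its dimension is even. Dimensions are complex unless otherwise stated. A polynomial or multilinear form $f$ is called {\it real} if it is fixed by $\tau:f\mapsto\overline{J^*f}$. The dual space is quaternionic with $(Jw)(Ju)=\overline{w(u)}$.

\begin{de}
A ternary algebra is a complex vector space $E$ with a symmetric trilinear product $xyz$ such that all maps $L_{x,y}:z\mapsto xyz$ are derivations. An invariant form on $E$ is a skew-symmetric bilinear form $\beta$ such that $\beta(xyz,w)$ is totally symmetric or, equivalently, such that all $L_{x,y}$ are skew with respect to $\beta$.

A hyper-K\"ahler algebra is a finite-dimensional ternary algebra with a quaternionic structure $J$ preserving the product and with a real non-degenerate invariant form $\omega$.
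\end{de}

Ternary algebras are the purely odd analogues of the $3$-Lie algebras of Filippov \cite{F}. We write $x^3=xxx$. Let $H=\CC^2$ with its symplectic form $\varepsilon$, and let $\fh$ be the span of all $L_{x,y}$. Then $\fg(E):=\fh\oplus(H\otimes E)$ is a Lie algebra, where the bracket on $\fh$ is the commutator and
$$[D,\zeta\otimes x]=\zeta\otimes Dx,\qquad [\zeta\otimes x,\zeta'\otimes y]=\varepsilon(\zeta,\zeta')L_{x,y}.$$
The Jacobi identity on $H\otimes E$ holds since the cyclic sum of $\varepsilon(\zeta,\zeta')\zeta''$ vanishes.

Hyper-K\"ahler symmetric spaces are equivalent to hyper-K\"ahler symmetric triples, i.e.\ to the Lie algebras of their transvection groups equipped with the induced inner product and $Sp(1)$-action \cite[Prop.~2.3]{KO1}. The following is Theorem~1 of \cite{AC}, expressed through the product instead of the quartic $S(x)=\omega(x^3,x)$; see also \cite[Remark~5.3]{KO1}.

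\begin{pr}
Isomorphism classes of hyper-K\"ahler algebras $E$ correspond bijectively to isomorphism classes of hyper-K\"ahler symmetric triples, compatibly with direct sums. The Lie algebra of the triple is a real form of $\fg(E)$. The signature is $(4k,4l)$ if the Hermitian form $(x,y):=\omega(x,Jy)$ has $2k$ negative and $2l$ positive squares.
\end{pr}

We speak of the signature and the index of $E$ in this sense. Put $E^1=E$ and $E^{j+1}=\fh E^j$. The iterated brackets of $2j-1$ elements of $H\otimes E$ span $H\otimes E^j$, and those of $2j$ elements span $L_{E,E^j}$. By \cite[Cor.~2.4]{KO1} the Lie algebra of a triple is nilpotent. So if $E\ne0$ there is a largest $m$ with $E^m\ne0$, the {\it class} of $E$, and the triple has nilindex $2m-1$.

The {\it centre} of $E$ is $Z=\{z\mid \fh z=0\}=(E^2)^\perp$. We put
$$r(E):=\tfrac12\dim Z=\tfrac12\dim E/E^2.$$
Since $\fh$ is the complexified holonomy algebra, the parallel vector fields form a space of real dimension $4r(E)$. A $J$-invariant complement of $Z\cap Z^\perp$ in $Z$ splits off as a flat summand. Hence $E$ has no flat summand if and only if $Z$ is isotropic.

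The polarisation argument in the next lemma can be found in \cite[Section~2]{KL}.

\begin{lm}\label{crit}
Let $S$ be a quartic on a symplectic vector space $(E,\omega)$, and define a product by $\omega(xyz,w)=S(x,y,z,w)$. If $\omega(x^3,xxy)=0$ for all $x,y$, then $E$ is a ternary algebra.
\end{lm}
\proof
Differentiation in the direction $z$ gives $3\omega(xxz,xxy)+2\omega(x^3,xyz)=0$. The first term is skew in $y,z$ and the second is symmetric, so both vanish. Thus $S(x,x,x,L_{y,z}x)=0$. Since $L_{y,z}$ annihilates $S$ and $\omega$, it is a derivation.
\qed

For a subspace $U$ of a ternary algebra let $\cM_j(U)$ be the span of all products of $j$ operators $L_{u,v}$ with $u,v\in U$.

\begin{lm}\label{ident}
In every ternary algebra
\begin{equation}\label{id}
L_{x^3,y}=3L_{x,x}L_{x,y},\qquad L_{x^3,x}=0,\qquad L_{x,x}^2=0.
\end{equation}
If $X,Y$ lie in the subalgebra generated by $U$, then $L_{X,Y}\in\sum_j\cM_j(U)$. In particular, this subalgebra equals $\sum_{j\ge0}\cM_j(U)U$.
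\end{lm}
\proof
The first identity is the derivation rule $L_{y,w}x^3=3xx(xyw)$. The second follows from $L_{x,x}(xxy)=2L_{x^3,x}y+L_{x,x}(xxy)$, and together they give the third. Polarising the first we get
$$L_{uvw,y}=L_{u,v}L_{w,y}+L_{u,w}L_{v,y}+L_{v,w}L_{u,y}.$$
The remaining assertions follow by induction on the total length of monomials $X,Y$.
\qed

\begin{lm}\label{two}
Let $A$ be spanned by two elements $x,y$ of a ternary algebra. Put $P=L_{x,x}$, $K=L_{x,y}$, $R=L_{y,y}$. Then $K$ anticommutes with $P$ and $R$, and
\begin{gather}
P^2=R^2=0,\qquad PR+RP=-4K^2,\label{rel1}\\
KPR=KRP=-2K^3,\qquad K^3P=K^3R=0.\label{rel2}
\end{gather}
Moreover, $\cM_4(A)=\CC K^4$, $\cM_5(A)=0$, $\dim\cM_2(A)A\le2$ and $\cM_3(A)A=0$.
\end{lm}
\proof
Expanding $L_{x+ty,x+ty}^2=0$ gives (\ref{rel1}) and the anticommutation rules. For the same reason $R$ anticommutes with $L_{x^3,y}=3PK$. This means $KRP=KPR$, and (\ref{rel2}) follows. Now $\cM_j(A)$ is spanned by $K^j$, $K^{j-1}P$ and $K^{j-1}R$ for $j\ge3$, and $-2K^5=K^3PR=0$. This settles $\cM_4$ and $\cM_5$.

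The space $\cM_2(A)$ is spanned by $KP,KR,PR,RP$. We have $Rx=Ky$, $Kx=Py$ and, by (\ref{id}), $KPx=0$. Hence $PRx=-KPy=-K^2x$, and (\ref{rel1}) gives $RPx=3PRx$. Interchanging $x$ and $y$ we see that $RPx$ and $PRy$ span $\cM_2(A)A$. The element $RPx=3PRx$ is annihilated by $R$, $P$ and $K$, and by symmetry so is $PRy$.
\qed

\section{Invariant forms on free ternary algebras}\label{SFree}

Let $F=F(U)$ be the free ternary algebra on a finite-dimensional vector space $U$. It is graded, $F=\bigoplus_{j\ge1}F_j$, where $F_j$ is spanned by the monomials with $2j-1$ letters. We have $F_1=U$, $F_2=S^3U$ and, by Lemma~\ref{ident}, $F_j=\cM_{j-1}(U)U$. For the corresponding spanning result in free Filippov algebras, and for their components of low degree, see \cite{FHW}.

\begin{pr}\label{finite}
The algebra $F(U)$ is finite-dimensional.
\end{pr}
\proof
An element $c$ of a complex Lie algebra is called a sandwich if $({\rm ad}\,c)^2=0$. By \cite{ZK}, a Lie algebra generated by finitely many sandwiches is nilpotent.

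We grade $\fg=\fg(F)=\bigoplus_{n\ge1}\fg_n$ by the number of letters. It is generated by $\fg_1=H\otimes U$. The operator $({\rm ad}\,\zeta\otimes x)^2$ vanishes on $\fh$ and maps $\zeta'\otimes y$ to $-\varepsilon(\zeta,\zeta')\,\zeta\otimes L_{x,x}y$. So $({\rm ad}\,\zeta\otimes x)^3=0$. By (\ref{id}) we also have $({\rm ad}\,L_{x,x})^3=0$ and $L_{x^3,x^3}=3L_{x,x}L_{x,x^3}=0$. In particular, every $\zeta\otimes x^3$ is a sandwich.

The subalgebra $\fs$ generated by all sandwiches of $\fg$ is locally nilpotent. It is invariant under the automorphisms $\exp(t\,{\rm ad}\,\zeta\otimes u)$, hence under ${\rm ad}\,\fg_1$, and so it is an ideal. It contains $\fg_3$, and therefore the ideal $\fri=\bigoplus_{n\ge3}\fg_n$ generated by $\fg_3$.

The $\fg/\fri$-module $\fri/[\fri,\fri]$ is generated by the image of $\fg_3$. The Lie algebra $\fg/\fri$ has a finite basis of elements $\zeta\otimes u$ and $L_{u,u}$, all of which act nilpotently. By the Poincar\'e--Birkhoff--Witt theorem $\fri/[\fri,\fri]$ is finite-dimensional. Being positively graded, $\fri$ is thus finitely generated. Since $\fri\subset\fs$, it is nilpotent, hence finite-dimensional.
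\qed

Let $\Omega(U)$ be the vector space of all invariant forms on $F(U)$. We have $\Omega(U)=\bigoplus_{m\ge1}\Omega_m(U)$, where the forms in $\Omega_m(U)$ pair $F_i$ only with $F_{m+1-i}$. Since operators $L_{u,v}$ can be moved from one argument to the other, a form in $\Omega_m(U)$ is determined by any one of these pairings.

We define two spaces of polynomials on $U\times U$ and $U\times U\times U$:
\begin{itemize}
\item $\cH(U)$ consists of all $h(x,y)$ of bidegree $(3,3)$ which are skew in $x,y$ and satisfy $h(x,y+tx)=h(x,y)$;
\item $\cT(U)$ consists of all $T(x,y,z)$ of multidegree $(2,3,3)$ which are symmetric in $y,z$ and satisfy $T(x+ty,y,z)=T(x,y,z)$.
\end{itemize}
By Cauchy's formula they are the Schur modules of $U^*$ of type $(3,3)$ and $(4,2,2)$. For $\dim U=4$ their dimensions are $50$ and $84$. We regard $h$ as a skew form on $S^3U$ by $h(x^3,y^3)=h(x,y)$. Similarly, $T_x(y^3,z^3)=T(x,y,z)$ defines symmetric forms $T_x$ on $S^3U$. Their common radical is denoted by $\ker T$.

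Clearly $\Omega_1(U)=\bigwedge^2U^*$. Because of $L_{x^3,x}=0$, the polynomials $\beta(x^3,x)$, $\beta(x^3,y^3)$ and $\beta(L_{x,x}y^3,z^3)$ define injective maps
\begin{equation}\label{low}
\Omega_2(U)\longrightarrow S^4U^*,\qquad \Omega_3(U)\longrightarrow\cH(U),\qquad \Omega_4(U)\longrightarrow\cT(U).
\end{equation}

Now let $U$ be quaternionic. Then $J$ extends to $F$. For a real form $\beta\in\Omega(U)^\tau$ the radical is a $J$-invariant ideal, and
$$E_\beta:=F/\rad\beta$$
is a hyper-K\"ahler algebra. Its class is the largest $m$ for which the component $\beta_m\in\Omega_m(U)$ is non-zero.

\section{A construction method}\label{SCon}

Let $U$ be a quaternionic vector space, $h\in\cH(U)^\tau$ and $Q\in(S^4U^*)^\tau$. Let $2h^-$ and $2h^+$ be the numbers of negative and positive squares of the Hermitian form $h(\cdot,J\cdot)$ on $S^3U$. Put $V=S^3U/\rad h$, and let $C_h\subset S^3U^*$ be the space of all cubics $u\mapsto h([u^3],v)$, $v\in V$. On
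$$E(h,Q):=U\oplus V\oplus U^*,$$
whose elements we write as $e=(u,v,w)$, we define
$$\omega(e,e')=h(v,v')+w(u')-w'(u),\qquad S(e)=Q(u)+4h([u^3],v).$$
We denote by $[Q]$ the class of $Q$ in $S^4U^*/(U^*\cdot C_h)$.

\begin{de}\label{adm}
The pair $(h,[Q])$ is called admissible if $u=0$ is the only vector in $U$ with $\partial_uC_h=0$ and $\partial_uQ\in C_h$. It is called decomposable if there is a non-trivial $J$-invariant decomposition $U=U_1\oplus U_2$ such that $h=h_1+h_2$ and $[Q]=[Q_1+Q_2]$, where $h_i$ and $Q_i$ are real and pulled back from $U_i$.
\end{de}

Admissibility does not depend on the representative $Q$, since $\partial_uC_h=0$ implies $\partial_u(U^*\cdot C_h)\subset C_h$.

\begin{pr}\label{model}
$E(h,Q)$ is a hyper-K\"ahler algebra of class at most $3$. If $\dim U=2r$, its signature is $(4r+4h^-,4r+4h^+)$. Its centre equals $U^*$ if and only if $(h,[Q])$ is admissible.
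\end{pr}
\proof
From $4\omega(e^3,e')=dS_e(e')$ we get $e^3=(0,[u^3],*)$, hence $eee'=(0,[u^2u'],*)$. So $\omega(e^3,eee')=h(u^3,u^2u')$. This vanishes because $h(u,u+tu')=t^3h(u,u')$, and Lemma~\ref{crit} applies. Since $S$ is independent of $w$ and affine in $v$, we have $E^2\subset V\oplus U^*$, $E^3\subset U^*$ and $E^4=0$. The signature is read off from $\omega$.

Finally, $e_0=(u_0,v_0,w_0)$ is central if and only if $\partial_{e_0}S=0$. This means $\partial_{u_0}C_h=0$ and $\partial_{u_0}Q(u)=-4h([u^3],v_0)$ for all $u$. For $u_0=0$ it forces $v_0=0$.
\qed

There is a similar construction for $T\in\cT(U)^\tau$. Put $N=S^3U/\ker T$. On
$$E(T):=U\oplus N\oplus N^*\oplus U^*,$$
with elements $e=(u,Y,\eta,w)$, we define
\begin{align*}
\omega(e,e')&=w(u')-w'(u)+\eta(Y')-\eta'(Y),\\
S(e)&=2T_u(Y,Y)-4\eta([u^3]).
\end{align*}

\begin{pr}\label{modelT}
If $T\ne0$, then $E(T)$ is a hyper-K\"ahler algebra of class $4$ and of neutral signature.
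\end{pr}
\proof
We have $e^3=(0,[u^3],T_u(Y,\cdot),*)$. Differentiating in the direction $e'$ we obtain
$$3\omega(e^3,eee')=3T_u(Y,u^2u')-T_u(Y',u^3)-\frac{d}{dt}\Big|_{t=0}T_{u+tu'}(Y,u^3).$$
The polynomial $T(x,y,z)=T(x-y,y,z)$ vanishes together with its first derivatives along $x=y$. So all three terms are zero, and Lemma~\ref{crit} applies. Each $L_{e,e'}$ maps each of the four summands into the sum of the following ones, thus $E^5=0$. For $x,y,z\in U$ we have $3\omega(L_{x,x}y^3,z^3)=T(x,y,z)$, thus $E^4\ne0$. The subspace $U\oplus N$ is $J$-invariant and Lagrangian, so the signature is neutral.
\qed

\begin{co}\label{lowiso}
The three maps in (\ref{low}) are isomorphisms.
\end{co}
\proof
Pull back $\omega$ from $E(0,Q)$, $E(h,0)$ or $E(3T)$ to $F(U)$, and take the component in $\Omega_2$, $\Omega_3$ or $\Omega_4$, respectively. This shows that all real elements lie in the image.
\qed

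\section{A classification scheme}\label{SClass}

Let $U=\HH^r$, and let $\Gamma_r$ be the group of automorphisms of $F(U)$ which commute with $J$. Its elements are the extensions of the maps $g+\psi$, where $g\in\GL(r,\HH)$ and $\psi:U\to F^2=\bigoplus_{j\ge2}F_j$ is $\HH$-linear. Thus $\Gamma_r$ is a semidirect product of $\GL(r,\HH)$ and a unipotent group. It acts linearly on the real vector space $\Omega(U)^\tau$, which is finite-dimensional by Proposition~\ref{finite}.

\begin{theo}\label{general}
The map $\beta\mapsto E_\beta$ induces a bijection from $\Omega(\HH^r)^\tau/\Gamma_r$ to the set of isomorphism classes of hyper-K\"ahler algebras $E$ with $r(E)\le r$.

$E_\beta$ is decomposable if and only if the orbit of $\beta$ contains a sum of two non-zero real invariant forms pulled back from $F(U_1)$ and $F(U_2)$, for a $J$-invariant decomposition $\HH^r=U_1\oplus U_2$.
\end{theo}
\proof
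The map is well defined, since $U$ maps onto $E_\beta/E_\beta^2$. Let $r(E)\le r$. Choose an $\HH$-linear map $U\to E$ which is surjective modulo $E^2$, and extend it to a homomorphism $\pi:F\to E$. By induction $\pi(F)+E^j=E$ for all $j$. So $\pi$ is surjective, and $E\cong E_\beta$ for $\beta=\pi^*\omega$.

If $E_\beta\cong E_{\beta'}$, we have two $J$-equivariant epimorphisms $\pi,\pi':F\to E$ with $\beta=\pi^*\omega$ and $\beta'=\pi'^*\omega$. Both induce surjections $U\to E/E^2$. Hence there is $g\in\GL(r,\HH)$ with $\pi'g\equiv\pi|_U$ modulo $E^2$. Since $\pi'(F^2)=E^2$, there is an $\HH$-linear $\psi:U\to F^2$ with $\pi'(g+\psi)=\pi|_U$. The extension $\alpha\in\Gamma_r$ of $g+\psi$ satisfies $\pi'\alpha=\pi$, so $\alpha^*\beta'=\beta$.

The natural map $F(U_1\oplus U_2)\to F(U_1)\oplus F(U_2)$ is surjective. So a sum of pulled back forms defines the direct sum of the corresponding algebras. As $r(E)$ is additive, the last assertion follows from the first.
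\qed

For small class the unipotent part of $\Gamma_r$ can be divided out explicitly.

\begin{theo}\label{normal}
The map $(h,[Q])\mapsto E(h,Q)$ induces a bijection from the set of $\GL(r,\HH)$-orbits of admissible pairs on $\HH^r$ to the set of isomorphism classes of hyper-K\"ahler algebras $E$ of class at most $3$ without flat summand and with $r(E)=r$. The algebra is decomposable if and only if the pair is.
\end{theo}
\proof
Let $Q-Q'\in U^*\cdot C_h$ be real. Then $Q(u)-Q'(u)=4h([u^3],\psi u)$ for a linear map $\psi:U\to V$. Replacing $\psi$ by $\frac12(\psi+J\psi J^{-1})$ we may assume that it commutes with $J$. The map
$$(u,v,w)\longmapsto\big(u,\ v+\psi u,\ w-h(v+\tfrac12\psi u,\psi\,\cdot\,)\big)$$
preserves $\omega$ and $J$ and pulls back the quartic of $E(h,Q')$ to that of $E(h,Q)$. Together with Proposition~\ref{model} this shows that our map is well defined.

Let $E$ be as in the theorem. Since $Z$ is isotropic and $Z^\perp=E^2$, there is a $J$-invariant Witt decomposition $E=U\oplus V\oplus Z$ with $E^2=V\oplus Z$ and $Z\cong U^*$. From $\omega(E^3,E^2)=\omega(E^4,E)=0$ we get
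$$S(u+v+w)=Q(u)+4\omega(u^3,v),\qquad Q:=S|_U.$$
By (\ref{id}) the polynomial $h(x,y):=\omega(x^3,y^3)$ belongs to $\cH(U)^\tau$. The product $S^3U\to E^2/Z\cong V$ is surjective because $E^3\subset Z$. It pulls back $\omega$ to $h$, so its kernel is $\rad h$. Thus $E\cong E(h,Q)$, and the pair is admissible by Proposition~\ref{model}.

Now let $\phi:E(h,Q)\to E(h',Q')$ be an isomorphism, where both pairs are admissible. It induces an element $g\in\GL(r,\HH)$ on $E/E^2=U$. Since $\omega(e^3,e'^3)=h(u,u')$, we have $g^*h'=h$. So we may assume $g=1$ and $h=h'$. Then $\phi$ also induces the identity on $E^2/Z=V$, which is spanned by the classes of cubes. Hence $\phi(u,0,0)=(u,\psi u,*)$ for some linear $\psi$, and $Q(u)=Q'(u)+4h([u^3],\psi u)$. This proves $[Q]=[Q']$.

Finally, $E(h_1+h_2,Q_1+Q_2)=E(h_1,Q_1)\oplus E(h_2,Q_2)$ in the situation of Definition~\ref{adm}. Direct summands of $E$ again have class at most $3$ and no flat summand. So the last assertion follows from the first.
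\qed

\begin{re}{\rm
Quartics of the shape used for $E(h,Q)$ also appear in the work of Koch and Lomel\'\i\ \cite{KL} on real Hamiltonians whose flow is linear in time. They show that a homogeneous quartic Hamiltonian with this property has this shape if the generic rank of its Hessian is half the dimension. We will obtain the normal form from a bound on the index instead.}
\end{re}

\section{Spaces of nilindex greater than five}\label{SEx}

For $\beta\in\Omega(U)^\tau$ let $n(\beta)$ be the smaller of the numbers of positive and of negative squares of $\beta(\cdot,J\cdot)$ on $F^2$.

\begin{pr}\label{bound}
Let $E_\beta$ have class $m\ge4$. Then $\dim U\ge4$ and $n(\beta)\ge10$. If $m\ge5$, then $n(\beta)\ge12$.
\end{pr}
\proof
The first assertion follows from Lemma~\ref{two}. We fix a $J$-invariant decomposition $U=A\oplus B$ with $\dim A=2$. Let $F_{j,s}\subset F_j$ be spanned by the monomials with $s$ letters from $B$ and all other letters from $A$. We say that a form has {\it weight} $t$ if it pairs $F_{j,s}$ with $F_{j',s'}$ only for $s+s'=t$.

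We first degenerate $\beta$. Let $\cC$ be the closure of the set of positive multiples of the forms in the $\GL(r,\HH)$-orbit of $\beta$, where $2r=\dim U$. Since $n$ is lower semicontinuous, $n\le n(\beta)$ on $\cC$. Rescaling $U$ and passing to a limit shows $\beta_m\in\cC$. Rescaling $B$ shows that the component of lowest weight of any non-zero element of $\cC$ lies in $\cC$. Among all non-zero forms of pure weight in $\cC\cap\Omega_m(U)$ choose one, $\gamma$, whose weight $t$ is minimal. It suffices to estimate $n(\gamma)$.

For $\varphi\in\Hom(A,B)$, extended by zero on $B$, let $\delta_\varphi$ be the derivation of $F$ which extends $\varphi$. It maps $F_{j,s}$ to $F_{j,s+1}$. If $\varphi$ commutes with $J$, then $(\exp\delta_\varphi)^*\gamma$ lies in $\cC$ and is the sum of $\gamma$ and of terms of smaller weight. These terms vanish by the choice of $t$. Hence $\delta_\varphi$ is skew with respect to $\gamma$. By complex linearity this holds for all $\varphi\in\Hom(A,B)$.

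Put $G=E_\gamma=\bigoplus G_{j,s}$. All $\delta_\varphi$ act on $G$. Each $G_{j,s}$ is $J$-invariant, hence of even dimension, and
\begin{equation}\label{dual}
G_{j,s}^*\cong G_{m+1-j,\,t-s}.
\end{equation}
We establish four properties of $G$.

\medskip\noindent
(a) {\it If $G_{3,s}\ne0$ and $s\ge1$, then $G_{3,s-1}\ne0$. Moreover, $\dim G_{3,0}=2$ and $\dim G_{2,0}=4$.}

Assume that $G_{3,s-1}=0$, and take $0\ne f\in G_{3,s}^*\subset F_3^*$. Then $f\circ\delta_\varphi=0$. So the non-zero polynomial $f(L_{x,x}y^3)$ on $U\times U$ is invariant under all $1+\varphi$. For generic $x,y$ the $A$-components are independent, and a suitable $1+\varphi$ removes both $B$-components. Hence the polynomial depends only on the $A$-components, contradicting $s\ge1$.

Since $G_3\ne0$, we get $G_{3,0}\ne0$. By Lemma~\ref{two} we have $\dim F_3(A)\le2$, so $F_3(A)\to G_{3,0}$ is an isomorphism of two-dimensional spaces. The kernel of $S^3A\to G_{2,0}$ therefore consists of elements which are annihilated in $F(A)$ by $\cM_1(A)$. The space of all such elements is a proper $\GL(A)$-submodule of $S^3A$, hence zero.

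\medskip\noindent
(b) {\it We have $t\ge2$, $\dim G_{1,1}\ge2$, $\dim G_2\ge6$ and $\dim G_3\ge4$.}

By Lemma~\ref{two} we have $G_{m,0}=0$. As $G_m\ne0$, there is $0\ne b\in G_{1,1}$. Then $G_{m,t-1}\ne0$ by (\ref{dual}), so $t\ge2$. The element $b$ pairs non-trivially with $G_m=\cM_{m-1}(U)G_1$, thus $\cM_{m-1}(U)b\ne0$. In particular, $\cM_1(U)b$ and $\cM_2(U)b$ are non-zero. So $G_2\ne G_{2,0}$ and $G_3\ne G_{3,0}$, and we apply (a).

\medskip\noindent
(c) {\it If $G_{2,s}\ne0$ for some $s\ge2$, then $\dim G_2\ge10$.}

We regard $D_s:=G_{2,s}^*$ as a space of cubics on $A\oplus B$ of degree $s$ in $B$. The action of the $\delta_\varphi$ shows that $a\,\partial_bD_s\subset D_{s-1}$ for $a\in A^*$ and $b\in B$. In particular $D_2\ne0$, so $\dim D_2\ge2$. By (a) it suffices to prove $\dim D_1\ge4$.

Let $D'\subset A^*\otimes B^*$ be the span of all $\partial_bD_2$. It is non-zero and $\tau$-invariant, so it contains a real element $\rho\ne0$. The left kernel of $\rho$ is a proper $J$-invariant subspace of $A$, hence zero. Thus $\rho$ is a quadric of rank $4$ and is irreducible as a polynomial.

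Assume that $D'=\CC\rho$, and take $0\ne f\in D_2$. Then $\partial_bf=\theta(b)\rho$ for some non-zero $\theta\in B^*$. Euler's formula gives $2f=\theta\rho$. Differentiating, we get $\theta(b)\rho=\theta\cdot\partial_b\rho$, which contradicts irreducibility. So $D'$ contains an element $\rho'\notin\CC\rho$. By irreducibility again, $A^*\rho\cap A^*\rho'=0$. Both spaces lie in $D_1$, so $\dim D_1\ge4$.

\medskip\noindent
(d) {\it Suppose that $\dim G_2<10$, and let $\sigma_j$ be the largest $s$ with $G_{j,s}\ne0$. Then}
\begin{equation}\label{growth}
3\le t\le\sigma_j+m-2-j\qquad\mbox{\it for }\ 2\le j\le m-2.
\end{equation}

By (b) and (c) we have $\sigma_2=1$. So for $b,b'\in B$ the derivation $L_{b,b'}$ annihilates $G_1$ and hence $G$. Since $G_{j+1}=\cM_1(U)G_j$, it follows that $\sigma_{j+1}\le\sigma_j+1$. By (a) and (\ref{dual}) we have $G_{m-2,t}\ne0$. This gives the upper bound.

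Assume that $t=2$. Then $G_{m,1}$ is dual to $G_{1,1}\ne0$. By Lemma~\ref{ident} we have $G_{m,1}=\cM_{m-1}(A)G_{1,1}$. In the notation of Lemma~\ref{two} it follows that $m=5$ and that $K^4$ is injective on $G_{1,1}$. Suppose that $Pb_1+Kb_2+Rb_3=0$ with $b_i\in G_{1,1}$. Applying $K^2R$, $K^3$ and $K^2P$ and using (\ref{rel2}) we get $K^4b_i=0$, so $b_i=0$ for all $i$. Thus $\dim G_{2,1}\ge6$ and $\dim G_2\ge10$, a contradiction.

\medskip
Now we estimate $n(\gamma)$. The radical of $\gamma$ on $G^2$ is $G_m$. So $n(\gamma)\ge\dim W$ for every $J$-invariant isotropic subspace $W\subset G_2\oplus\dots\oplus G_{m-1}$.

If $\dim G_2<10$, then (\ref{growth}) with $j=2$ gives $m\ge6$. Hence for $m=4$ the subspace $W=G_2$ has dimension at least $10$, and for $m=5$ the subspace $W=G_2\oplus G_{3,0}$ has dimension at least $12$. Both are isotropic.

Let $m\ge6$. Then $G_2\oplus G_3$ is isotropic. By (b) we are done unless $\dim G_2=6$ and $\dim G_3=4$. In this case $\sigma_3=1$ by (a), and (\ref{growth}) gives $3\le t\le m-4$. So either $m\ge8$, or $m=7$ and $t=3$. In both cases $W=G_2\oplus G_3\oplus G_{4,s}$ is isotropic for every $s$. Choosing $G_{4,s}\ne0$ we get $\dim W\ge12$.
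\qed

\begin{co}\label{gap}
Let $E$ be a hyper-K\"ahler algebra of signature $(4k,4l)$ without flat summand. If its class is at least $4$, then $\min(k,l)\ge r(E)+5\ge7$. If its class is at least $5$, then $\min(k,l)\ge r(E)+6\ge8$.
\end{co}
\proof
By Theorem~\ref{general} we have $E\cong E_\beta$ with $\dim U=2r$ and $r=r(E)$. Since $Z$ is isotropic, the Hermitian form on $E^2=Z^\perp$ has $2k-2r$ negative and $2l-2r$ positive squares. So $n(\beta)=2\min(k,l)-2r$.
\qed

\begin{co}\label{indec}
If $U=\HH^2$ and $E_\beta$ has class at least $4$, then $E_\beta$ is indecomposable and $r(E_\beta)=2$.
\end{co}
\proof
Some indecomposable summand $E'$ has class at least $4$, so $r(E')\ge2$. Any further summand would contribute at least $1$ to $r(E_\beta)\le2$.
\qed

We now show that both bounds in Corollary~\ref{gap} are attained.

\subsection*{Example 1}

Let $U=\CC^4$ with $Ju=(-\bar u_2,\bar u_1,-\bar u_4,\bar u_3)$. Let $\Delta_{ijk}(x,y,z)$ be the determinant formed from the coordinates $i,j,k$ of $x,y,z$, and put
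$$T(x,y,z)=y_1z_1\,\Delta_{123}(x,y,z)^2+y_2z_2\,\Delta_{124}(x,y,z)^2.$$
Both summands lie in $\cT(U)$, and $\tau$ interchanges them. So $0\ne T\in\cT(U)^\tau$. As a polynomial in $y$, it lies in the span of the ten monomials
$$y_1^3,\ \ y_1^2y_2,\ \ y_1y_2^2,\ \ y_2^3,\ \ y_1^2y_3,\ \ y_1y_2y_3,\ \ y_1y_2y_4,\ \ y_2^2y_4,\ \ y_1y_3^2,\ \ y_2y_4^2.$$
Hence $\dim S^3U/\ker T\le10$. By Proposition~\ref{modelT} the algebra $E(T)$ has class $4$ and dimension at most $28$. By Corollary~\ref{gap} an indecomposable summand of class $4$ already has dimension at least $28$. We obtain:

\begin{co}\label{ex1}
There is an indecomposable hyper-K\"ahler symmetric space of signature $(28,28)$ and nilindex $7$.
\end{co}

\subsection*{Example 2}

Let $U=A\oplus B$ with $A\cong B\cong\HH$. We use weights as in the proof of Proposition~\ref{bound}, and the operators $P,K,R$ of Lemma~\ref{two} for a basis $x$, $y=Jx$ of $A$.

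We first show that $\Omega_5(U)$ contains a non-zero form of weight $2$. For this we use a Grassmann envelope of the simple $3$-Lie algebra $\CC^4$ of \cite{F}. Let $\Lambda$ be the exterior algebra on the ten generators $\xi_1,\dots,\xi_4,\eta_1,\dots,\eta_4,\theta_1,\theta_2$, and let $\int$ denote the coefficient of top degree. Let $\langle\cdot,\cdot\rangle$ be the standard symmetric form on $\CC^4$. On $\CC^4\otimes\Lambda^{\rm odd}$ put
\begin{align*}
\omega(v_1\otimes\alpha_1,v_2\otimes\alpha_2)&=\langle v_1,v_2\rangle\textstyle\int\alpha_1\alpha_2,\\
S(v_1\otimes\alpha_1,\dots,v_4\otimes\alpha_4)&=\det(v_1,\dots,v_4)\textstyle\int\alpha_1\cdots\alpha_4.
\end{align*}
The multiplication operators are spanned by the elements $*(v_1\wedge v_2)\otimes\alpha_1\alpha_2$ of $\mathfrak{so}(4,\CC)\otimes\Lambda^{\rm even}$. They annihilate $\omega$ and $S$, so this is a ternary algebra with an invariant form.

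We send $x$ to $\sum e_i\otimes\xi_i$ and $y$ to $\sum e_i\otimes\eta_i$. Up to sign, $K$ becomes the Hodge dual of the skew matrix $M=(\xi_i\eta_j+\eta_i\xi_j)$. With $\kappa=\sum\xi_i\eta_i$ we find $M^2=\kappa\,(\eta_i\xi_j-\xi_i\eta_j)$ and $M^4=\kappa^2M^2$. A skew $4\times4$ matrix and its Hodge dual have the same characteristic polynomial, so
$$\tr K^4=\tr M^4=-2\kappa^4\ne0.$$
Hence $\omega(K^4(e_i\otimes\theta_1),e_i\otimes\theta_2)\ne0$ for some $i$. We send a basis of $B$ to $e_i\otimes\theta_1$, $e_i\otimes\theta_2$ and pull back $\omega$ to $F(U)$. Its component of weight $2$ in $\Omega_5(U)$ is non-zero. The forms of weight $2$ in $\Omega_5(U)$ constitute a $\tau$-invariant space, so there is also a real one, $\gamma\ne0$.

Let us compute the signature of $G=E_\gamma$. By (\ref{dual}), $G$ is the orthogonal sum of $G_{3,1}$ and of a neutral space with the Lagrangian subspace
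$$G_{1,0}\oplus G_{2,0}\oplus G_{3,0}\oplus G_{1,1}\oplus G_{2,1},$$
whose dimension is at most $2+4+2+2+6=16$. By Corollary~\ref{indec} we have $G_{1,1}=B$, and this space is dual to $G_{5,1}=K^4B$.

The Hermitian adjoint of $L_{v,w}$ is $-L_{Jv,Jw}$, so $K^*=K$, $P^*=-R$ and $R^*=-P$. Since $K^4$ commutes with $J$, the form $\gamma(K^4\cdot,\cdot)$ is a non-zero real skew form on $B\cong\HH$. So the Hermitian form $(K^4b,b')$ is definite. Replacing $\gamma$ by $-\gamma$ if necessary, we may assume that it is positive. Now $G_{3,1}=\sum X_iB$, where $(X_1,\dots,X_4)=(KP,KR,PR,RP)$. From (\ref{rel1}) and (\ref{rel2}) we get
$$(X_i^*X_j)_{i,j}={\rm diag}(2,2,8,8)\,K^4.$$
Thus $G_{3,1}$ is positive definite of dimension $8$, and $G$ has signature $(4k,4k+16)$ with $k\le8$. Corollaries~\ref{indec} and~\ref{gap} show that $G$ is indecomposable and that $k=8$.

\begin{co}\label{ex2}
There is an indecomposable hyper-K\"ahler symmetric space of signature $(32,48)$ and nilindex $9$.
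\end{co}

\begin{re}\label{survey}{\rm
The survey \cite{KO2} announces a structure theorem for hyper-K\"ahler symmetric spaces, and the table in its Corollary~4.13 lists nilindex $5$ in the case of non-abelian holonomy. If this is read as a statement about all indices, the two examples contradict it. We have not used it. Corollary~\ref{gap} proves the bound $5$ for index at most $24$.}
\end{re}

\section{Classification in the case of index at most $28$}\label{SMain}

It remains to describe the algebras of class $4$ and index $28$. By Corollary~\ref{lowiso} we can identify the $\Gamma_2$-invariant subspace $(\Omega_1\oplus\dots\oplus\Omega_4)^\tau$ of $\Omega(U)^\tau$, $U=\HH^2$, with
$$\Big({\textstyle\bigwedge^2}U^*\oplus S^4U^*\oplus\cH(U)\oplus\cT(U)\Big)^\tau.$$
Let $\mathcal X$ be the set of all $(\beta_1,Q,h,T)$ in this space such that $\dim\ker T=10$ and $h(\cdot,J\cdot)$ is positive semi-definite on $\ker T$.

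\begin{pr}\label{P28}
The set $\mathcal X$ is non-empty and $\Gamma_2$-invariant. The map $\beta\mapsto E_\beta$ induces a bijection from $\mathcal X/\Gamma_2$ to the set of isomorphism classes of indecomposable hyper-K\"ahler algebras of index $28$ and class at least $4$.
\end{pr}
\proof
By Corollary~\ref{gap} such an algebra has class $4$ and $r(E)=2$. So it is of the form $E_\beta$ with $\beta=(\beta_1,Q,h,T)$ and $T\ne0$. Conversely, every such $E_\beta$ is indecomposable with $r(E_\beta)=2$ by Corollary~\ref{indec}. Its index is $28$ if and only if $\beta(\cdot,J\cdot)$ has exactly $10$ negative squares on $F^2$.

The spaces $F_j$, $j\ge4$, lie in the radical of $\beta|_{F^2}$. The space $F_3$ is isotropic, its annihilator in $F_2$ is $\ker T$, and $\beta|_{F_2}=h$. Since $\dim F_2=20$, the number of negative squares is $20-\dim\ker T$ plus the number of negative squares of $h(\cdot,J\cdot)$ on $\ker T$. Proposition~\ref{bound} applied to $(0,0,0,T)$ gives $20-\dim\ker T\ge10$. So the index is $28$ if and only if $\beta\in\mathcal X$. Now use Theorem~\ref{general} and Corollary~\ref{ex1}.
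\qed

\begin{re}{\rm
Let us spell out the pairs $(h,[Q])$ of smallest index. For $r=1$ the space $\cH(U)$ is spanned by $\det(x,y)^3$. If $h=0$, the admissible pairs are the non-zero real binary quartics. Modulo $\GL(1,\HH)$ these are the non-zero traceless symmetric real $3\times3$ matrices up to rotations and positive factors, so they form a one-parameter family. If $h\ne0$, then $h(\cdot,J\cdot)$ is definite and $[Q]=0$. This gives one space of signature $(4,12)$ and one of signature $(12,4)$. So the case $k=1$ of the theorem below is Theorem~7.4 of \cite{KO1}.

In index $8$ it follows that $r=2$. Here $h$ runs through the closed convex cone $\{h^-=0\}$ in the $50$-dimensional space $\cH(\HH^2)^\tau$. If $\sigma$ is a real skew form on $\HH^2$ with $\sigma(\cdot,J\cdot)$ positive definite, then $h=\sigma(x,y)^3$ is positive definite on $S^3U$. So the cone has interior points. For positive definite $h$ we have $[Q]=0$, and the pair is admissible and indecomposable. These spaces have signature $(8,48)$ and depend on at least $50-16=34$ parameters.}
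\end{re}

Combining Theorem~\ref{normal}, Proposition~\ref{model}, Corollary~\ref{gap} and Proposition~\ref{P28} we arrive at the classification. Its last assertion follows from Corollaries~\ref{ex1} and~\ref{ex2}.

\begin{theo}\label{main}
Let $1\le k\le7$. The isomorphism classes of indecomposable hyper-K\"ahler symmetric spaces of index $4k$ are given, each exactly once, by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|p{6.3cm}|c|}
\hline
occurs for & algebra & parameters & nilindex\\
\hline\hline
$k=1$ & $\HH$ & none (flat, negative definite) & $1$\\
\hline
$1\le k\le7$ & $E(h,Q)$ & an integer $1\le r\le k$ and a $\GL(r,\HH)$-orbit of admissible indecomposable pairs $(h,[Q])$ on $\HH^r$ with $h^-=k-r$ & $3$ or $5$\\
\hline
$k=7$ & $E_\beta$ & a $\Gamma_2$-orbit in $\mathcal X$ & $7$\\
\hline
\end{tabular}
\end{center}
The space associated with $E(h,Q)$ has signature $(4k,4r+4h^+)$. The ranges are optimal: the first two rows do not exhaust the spaces of index $28$, and the algebras of class at most $4$ do not exhaust the spaces of index $32$.
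\end{theo}

\end{document}
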